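# A short proof that the sharp constant between Enflo and Rademacher type p is p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Liu proved that, for $1<p\le2$, the ratio of the Enflo type $p$ constant of a Banach space to its Rademacher type $p$ constant has supremum $p$. They obtain their spaces by contradiction, through an operator bipolar theorem. We give a short, elementary and self-contained proof in which the spaces are written down explicitly.

## 1. Introduction

Throughout, $1<p\le2$ and $1/p+1/q=1$. The cube $\Omega_n=\{-1,1\}^n$ carries the uniform probability, $\tau_jx$ is $x$ with its $j$-th coordinate flipped, and
$$D_jf(x)=\tfrac12\big(f(x)-f(\tau_jx)\big).$$
We write $s_1,s_2,\dots$ for independent uniform signs, and $\|\xi\|_{L_p(X)}=(\mathbb E\|\xi\|_X^p)^{1/p}$.

The Rademacher and Enflo type constants $T_p^R(X)$ and $T_p^E(X)$ of a Banach space $X$ are the least constants such that
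$$\Big\|\sum_{j=1}^n s_jv_j\Big\|_{L_p(X)}\le T_p^R(X)\Big(\sum_{j=1}^n\|v_j\|_X^p\Big)^{1/p},$$
$$\Big\|\frac{f(x)-f(-x)}2\Big\|_{L_p(X)}\le T_p^E(X)\Big(\sum_{j=1}^n\|D_jf\|_{L_p(X)}^p\Big)^{1/p}$$
for all $n$, all $v_j\in X$ and all $f:\Omega_n\to X$.

### Previous results

Linear maps $f$ show that $T_p^R\le T_p^E$. Ivanisvili, van Handel and Volberg [4] solved Enflo's problem by proving $T_p^E\le\frac{\pi}{\sqrt2}T_p^R$. Areshidze [1] improved the factor to $p$ and asked whether $p$ is optimal. Fang and Liu [3, Theorem 1] showed that it is.

**Theorem 1** (Areshidze for the upper bound, Fang and Liu for the lower bound). *Fix $1<p\le2$ and either scalar field $\mathbb R$ or $\mathbb C$. Then*
$$\sup_X\frac{T_p^E(X)}{T_p^R(X)}=p,$$
*where $X$ ranges over the nonzero Banach spaces of Rademacher type $p$. The supremum over finite-dimensional spaces is the same.*

To my knowledge, [3] contains the only previous proof of the lower bound. That proof has two parts.

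* The first part [3, §2] estimates Rademacher sums of gradients of radial functions. It uses two truncations, a quantized singular value decomposition, conditioning on the position of a random maximizer, and several concentration estimates.
* The second part [3, §3] deduces by contradiction that suitable spaces exist. It uses de la Salle's operator bipolar theorem, Pisier's extension theorem for regular operators, and a resolvent argument that decomposes the inverse of the cube gradient.

### What is new

The contribution of this paper is a simpler proof of Theorem 1. Both parts are replaced.

* The radial estimate (§2) is reduced to the fact that the mean width of a set is at most its diameter. The key step is to freeze the coefficients at the midpoint of two farthest points of the set. No truncation, spectral decomposition or conditioning on a maximizer is needed.
* The operator theory is removed altogether. We define the norm by a formula and bound its type constant by the triangle inequality (§3).

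The construction gives the following statement. It also shows that spaces of dimension polynomial in $n$ suffice.

**Theorem 2.** *Let $0<\kappa<p$. There is an integer $d$ such that, for all large $n$, there are a nonzero real normed space $X$ of dimension at most $dn^d$ and an odd map $f:\Omega_n\to X$ with*
$$\|D_jf(x)\|_X\le1\quad\text{and}\quad\|f(x)\|_X\ge\kappa\,T_p^R(X)\,n^{1/p}\qquad\text{for all }x,j.$$

From [3] I keep the radial test functions, the statement of Proposition 4, and the idea of cutting the cube into $e^{o(n)}$ cells. The short arguments for the upper bound and for complex scalars are also from [3], and are reproduced in §4 for completeness. No result of [1], [3] or [4] is assumed.

We will use the scalar inequality
$$\mathbb E\Big|\sum_\ell s_\ell c_\ell\Big|^p\le\Big(\sum_\ell c_\ell^2\Big)^{p/2}\le\sum_\ell|c_\ell|^p.\tag{1}$$
Integrating it shows that $T_p^R(L_p(\mu))\le1$ for every measure $\mu$.

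## 2. The radial estimate

The only concentration tool we need is the standard bounded differences argument (compare [2]), written with exponent $p$.

**Lemma 3.** *Suppose that $F_1,\dots,F_N:\Omega_m\to\mathbb R$ satisfy $\sum_\ell\|D_\ell F_i\|_\infty^p\le\sigma^p$ for each $i$, where $\sigma>0$. Then $\operatorname{Var}F_i\le\sigma^2$ and*
$$\mathbb E\max_iF_i\le\max_i\mathbb EF_i+2\sigma(\log N)^{1/q}.$$

*Proof.* Revealing the signs one at a time gives $F_i-\mathbb EF_i=\sum_\ell s_\ell c_\ell$, where $c_\ell$ depends only on $s_1,\dots,s_{\ell-1}$ and $|c_\ell|\le\|D_\ell F_i\|_\infty$. The summands are orthogonal and $p\le 2$, so the variance is at most $\sigma^2$.

Since $\cosh u\le e^{\min(u^2,|u|)}\le e^{|u|^p}$, integrating out $s_m,\dots,s_1$ in turn gives $\mathbb Ee^{\lambda(F_i-\mathbb EF_i)}\le e^{\lambda^p\sigma^p}$ for $\lambda>0$. Bound the maximum of these exponentials by their sum and apply Jensen's inequality:
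$$\lambda\,\mathbb E\max_i(F_i-\mathbb EF_i)\le\log N+\lambda^p\sigma^p.$$
If $N>1$, take $\lambda=(\log N)^{1/p}/\sigma$. The case $N=1$ is trivial. ∎

Write $\langle x,z\rangle=\frac1n\sum_ix_iz_i$ for the *normalized* inner product on $\mathbb R^n$. Fix an odd real polynomial $\Phi$ such that
$$(1-|t|)^{1/q}\,|\Phi'(t)|\le1\qquad(|t|\le1),\tag{2}$$
and let $M\ge1$ bound $|\Phi'|$ and $|\Phi''|$ on $[-1,1]$. For $x\in\Omega_n$ and $j\in[n]$, define $g_{x,j}\in\ell_\infty(\Omega_n)$ by
$$g_{x,j}(z)=\frac n2\Big(\Phi(\langle x,z\rangle)-\Phi(\langle\tau_jx,z\rangle)\Big).$$
The two arguments of $\Phi$ differ by $2x_jz_j/n$. By the mean value theorem, $g_{x,j}(z)=x_jz_j\Phi'(\xi)$ for some $\xi$ between them. Hence $|g_{x,j}|\le M$, and for every $y\in[-1,1]^n$,
$$\big|g_{x,j}(z)-x_jz_j\Phi'(\langle x,y\rangle)\big|\le M\Big(|\langle x,z-y\rangle|+\frac2n\Big).\tag{3}$$

**Proposition 4.** *There is a sequence $\delta_n\to0$, depending only on $p$ and $M$, such that for all $m$, all $x^1,\dots,x^m\in\Omega_n$, all $j_1,\dots,j_m\in[n]$ and all $b\in\mathbb R^m$,*
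$$\Big\|\sum_{\ell=1}^m s_\ell b_\ell\,g_{x^\ell,j_\ell}\Big\|_{L_p(\ell_\infty)}\le(1+\delta_n)\,n^{1/q}\,\|b\|_p.$$

*Proof.* Assume $\|b\|_p=1$, and put
$$G(z)=\sum_\ell s_\ell b_\ell\,g_{x^\ell,j_\ell}(z),\qquad\rho(y)=\Big(\sum_\ell|b_\ell|^p\,|\langle x^\ell,y\rangle|^p\Big)^{1/p},\qquad k=\lceil\sqrt n\,\rceil.$$
The function $\rho$ is a seminorm on $\mathbb R^n$.

**Step 1: $\Omega_n$ splits into at most $(2n)^k$ cells of $\rho$-diameter at most $2/\sqrt k$.**

This is Maurey's empirical method [5]. Given $z\in\Omega_n$, choose $i_1,\dots,i_k\in[n]$ independently and uniformly, and set
$$\tilde z=\frac nk\,(z_{i_1}e_{i_1}+\dots+z_{i_k}e_{i_k}),$$
where the $e_i$ are the coordinate vectors. Each $\langle x^\ell,\tilde z\rangle$ is an average of $k$ independent $\pm1$ variables with mean $\langle x^\ell,z\rangle$, so its variance is at most $1/k$. Therefore $\mathbb E\rho(z-\tilde z)^p\le k^{-p/2}$.

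Thus every $z$ lies within $\rho$-distance $1/\sqrt k$ of one of the at most $(2n)^k$ vectors $\frac nk(\pm e_{i_1}\pm\dots\pm e_{i_k})$. Assign each $z$ to one such vector. The nonempty classes are the cells.

**Step 2: every cell $C$ satisfies $\mathbb E\max_CG\le(1+8M/\sqrt k)\,n^{1/q}$.**

Choose two points of $C$ whose Hamming distance $h\ge0$ is largest, and let $y$ be their midpoint. Freeze the argument of $\Phi'$ at $y$ by setting
$$w_\ell=b_\ell\,x^\ell_{j_\ell}\,\Phi'(\langle x^\ell,y\rangle),\qquad Z_j=\sum_{\ell:\,j_\ell=j}s_\ell w_\ell,\qquad\Lambda(z)=\sum_{j=1}^nz_jZ_j.$$
The vector $y$ has $h$ zero coordinates, so $1-|\langle x^\ell,y\rangle|\ge h/n$ for every $\ell$. By (2),
$$h^{1/q}\|w\|_p\le n^{1/q}.$$
The random linear forms $\Lambda$ and $-\Lambda$ have the same distribution. Also $\|(z-z')/2\|_q\le h^{1/q}$ for all $z,z'\in C$. Hölder's inequality and (1) therefore give
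$$\mathbb E\max_C\Lambda=\mathbb E\max_{z,z'\in C}\Lambda\Big(\frac{z-z'}2\Big)\le h^{1/q}\,\mathbb E\|Z\|_p\le h^{1/q}\|w\|_p\le n^{1/q}.\tag{4}$$

For each $z\in C$, the error $G(z)-\Lambda(z)$ is a linear combination of the signs $s_\ell$. By (3) and Step 1, its coefficient vector has $\ell_p$ norm at most
$$M\big(\rho(z-y)+2/n\big)\le4M/\sqrt k.$$
Lemma 3 with $N=|C|\le2^n$ gives $\mathbb E\max_C(G-\Lambda)\le8Mn^{1/q}/\sqrt k$. Adding (4) proves the claim.

**Step 3: combining the cells.**

Let $F_C=\max_CG$ and $F=\|G\|_\infty$, viewed as functions of the signs. Since $G$ is odd in $z$, the function $F$ is the largest of the $F_C$. Both $|D_\ell F_C|$ and $|D_\ell F|$ are at most $M|b_\ell|$, so Lemma 3 applies with $\sigma=M$. It gives
$$(\mathbb EF^p)^{1/p}\le(\mathbb EF^2)^{1/2}\le\mathbb EF+M\le\Big(1+\frac{8M}{\sqrt k}\Big)n^{1/q}+2M\big(k\log(2n)\big)^{1/q}+M.$$
As $k=\lceil\sqrt n\,\rceil$, the right side is $(1+o(1))\,n^{1/q}$. ∎

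## 3. The space: proof of Theorem 2

**The polynomial.** We have $\int_0^1(1-t)^{-1/q}\,dt=p>\kappa$. So for large $L\ge1$, the continuous even function $\varphi(t)=\min\{L,(1-|t|)^{-1/q}\}$ on $[-1,1]$ satisfies $\int_0^1\varphi>\kappa$. Since $\varphi\ge1$, the Weierstrass theorem gives an even polynomial $\psi$ with $0\le\psi\le\varphi$ and $\int_0^1\psi>\kappa$. Then
$$\Phi(t)=\int_0^t\psi=\sum_{r\le d,\ r\text{ odd}}a_rt^r$$
satisfies (2) and $\Phi(1)>\kappa$. Let $M$ be as in §2, put $A=(\sum_r|a_r|^q)^{1/q}$, and fix $\varepsilon>0$ such that
$$\Phi(1)>\kappa(1+A\varepsilon).\tag{5}$$
None of $d,M,A,\varepsilon$ depends on $n$.

**The map.** Let $W$ be the set of words $\alpha=(i_1,\dots,i_r)$ in the alphabet $[n]$ whose length $|\alpha|=r$ is odd and at most $d$. Give $\alpha$ the mass $\mu(\alpha)=n^{1-|\alpha|}$, and write $x_\alpha=x_{i_1}\cdots x_{i_r}$. Let $V=L_p(W,\mu)$, a real space of dimension at most $dn^d$.

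Define an odd map $f:\Omega_n\to V$ and a linear map $U:V\to\ell_\infty(\Omega_n)$ by
$$f(x)=(x_\alpha)_{\alpha\in W},\qquad(Uv)(z)=\sum_{\alpha\in W}\mu(\alpha)\,a_{|\alpha|}\,z_\alpha\,v(\alpha).$$
Expanding the powers of $\langle x,z\rangle$ gives
$$(Uf(x))(z)=n\,\Phi(\langle x,z\rangle),\qquad\text{and hence}\qquad UD_jf(x)=g_{x,j}.\tag{6}$$
We also have
$$\|Uv\|_\infty\le An^{1/q}\|v\|_V,\qquad\|D_jf(x)\|_V\le d^2.\tag{7}$$
The first bound is Hölder's inequality, because the words of each length have total mass $n$. For the second, note that $D_jf(x)$ has entries in $\{0,\pm1\}$ and is supported on the words containing $j$. These words have total mass at most $\sum_{r\le d}rn^{r-1}n^{1-r}\le d^2$.

**The norm.** Let $B$ be the closed unit ball of $V$. Let $P$ be the convex hull of all the vectors $D_jf(x)$. It is symmetric, since $D_jf(\tau_jx)=-D_jf(x)$. Let $\|\cdot\|_K$ be the norm with unit ball $K=P+\varepsilon B$. Our space $X$ is $\mathbb R^W$ with the norm
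$$\boxed{\ \|v\|_X=\max\big\{\|v\|_K,\ M^{-1}\|Uv\|_\infty\big\}.\ }$$
We have $D_jf(x)\in K$ and $|g_{x,j}|\le M$. Together with (6), whose first identity we evaluate at $z=x$, this gives
$$\|D_jf(x)\|_X\le1,\qquad\|f(x)\|_X\ge\frac{n\,\Phi(1)}M.\tag{8}$$

**The type constant.** Let $v_1,\dots,v_m\in X$ and put $b_\ell=\|v_\ell\|_X$. We estimate the two parts of the norm separately.

By (7), $\varepsilon B\subset K\subset(d^2+\varepsilon)B$. Since $T_p^R(V)\le1$, it follows that
$$\Big(\mathbb E\Big\|\sum_\ell s_\ell v_\ell\Big\|_K^p\Big)^{1/p}\le\frac{d^2+\varepsilon}{\varepsilon}\,\|b\|_p.\tag{9}$$

Since $\|v_\ell\|_K\le b_\ell$, we can write $v_\ell=b_\ell(u_\ell+\varepsilon u_\ell')$ with $u_\ell\in P$ and $u'_\ell\in B$. Then
$$\Big\|\sum_\ell s_\ell b_\ell\,Uu_\ell\Big\|_{L_p(\ell_\infty)}\le(1+\delta_n)\,n^{1/q}\|b\|_p.\tag{10}$$
Indeed, the left side is a convex function of $(u_1,\dots,u_m)\in P^m$. It therefore suffices to check (10) when each $u_\ell$ has the form $D_jf(x)$, and by (6) that case is Proposition 4.

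Finally, (7) and $T_p^R(V)\le1$ give
$$\Big\|\sum_\ell s_\ell b_\ell\,\varepsilon\,Uu'_\ell\Big\|_{L_p(\ell_\infty)}\le A\varepsilon\,n^{1/q}\|b\|_p.\tag{11}$$

Combining (9), (10) and (11) by the triangle inequality, we obtain
$$T_p^R(X)\le\frac{d^2+\varepsilon}\varepsilon+(1+\delta_n+A\varepsilon)\frac{n^{1/q}}M=\big(1+A\varepsilon+o(1)\big)\frac{n^{1/q}}M\qquad(n\to\infty).$$
By (5), $\kappa\,T_p^R(X)\,n^{1/p}\le n\Phi(1)/M$ for all large $n$. With (8), this proves Theorem 2. ∎

## 4. Proof of Theorem 1

**Lower bound over $\mathbb R$.** The map $f$ of Theorem 2 is odd, so $(f(x)-f(-x))/2=f(x)$. Hence $T_p^E(X)\ge\kappa\,T_p^R(X)$. The space $X$ is finite-dimensional, and $\kappa<p$ is arbitrary.

**Lower bound over $\mathbb C$.** As in [3], give $Y=X\oplus iX$ the norm
$$\|\zeta\|_Y=\Big(\int_0^{2\pi}\|\operatorname{Re}(e^{i\theta}\zeta)\|_X^p\,d\theta\Big)^{1/p}.$$
This is a complex norm, because multiplication by a unimodular scalar only translates $\theta$. On $X$ it is a constant multiple of the original norm, so $T_p^E(Y)\ge T_p^E(X)$. Integrating the Rademacher inequality of $X$ over $\theta$ gives $T_p^R(Y)\le T_p^R(X)$. Thus $T_p^E(Y)\ge\kappa\,T_p^R(Y)$.

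**Upper bound.** This is Areshidze's inequality [1], and we follow the proof in [3, §1]. Let $X$ be any real or complex Banach space of Rademacher type $p$, and let $f:\Omega_n\to X$ be arbitrary.

For $0<t<1$, let $I\subset[n]$ contain each index independently with probability $t$, independently of the signs $s_j$. Put $\eta_j=s_j$ for $j\in I$ and $\eta_j=1$ otherwise. With $x\eta$ denoting the coordinatewise product,
$$f(x)-\mathbb Ef=\int_0^1\mathbb E_{I,s}\Big[\sum_{j\in I}s_j\,D_jf(x\eta)\Big]\frac{dt}t.\tag{12}$$
By linearity, it suffices to check (12) for $f(x)=\prod_{i\in S}x_i$. If $S$ is empty, both sides vanish. Otherwise the expectation equals $|S|\,t(1-t)^{|S|-1}f(x)$, so the integral equals $f(x)$.

When $x$ is uniform, $x\eta$ is uniform and independent of $(I,s)$. Apply the Rademacher inequality conditionally on $I$ and $x\eta$. This gives
$$\mathbb E\Big\|\sum_{j\in I}s_jD_jf(x\eta)\Big\|_X^p\le T_p^R(X)^p\;t\sum_{j=1}^n\|D_jf\|_{L_p(X)}^p.$$
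Now apply Minkowski's and Jensen's inequalities to (12). Since $\int_0^1t^{1/p-1}\,dt=p$, we conclude that
$$\Big\|\frac{f(x)-f(-x)}2\Big\|_{L_p(X)}\le\|f-\mathbb Ef\|_{L_p(X)}\le p\,T_p^R(X)\Big(\sum_{j=1}^n\|D_jf\|_{L_p(X)}^p\Big)^{1/p}.$$
Hence $T_p^E(X)\le p\,T_p^R(X)$. ∎
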